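\documentclass[11pt]{article}

\usepackage[comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathit{Id}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{titlepage}

\title{Dogmatism and Long-Run Beliefs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Heidhues, K\H{o}szegi, and Strack on the limiting beliefs of a Bayesian who sees linear signals with normal errors and is certain of a wrong value for one fundamental. The proof rests on one change of coordinates, which does two jobs. First, it turns the agent's expected loss into a sum of one-variable terms, so that his beliefs about the fundamentals and the covariance matrix can be read off together. Second, it shows that the ratio of his realized to his expected loss tends to one uniformly over the whole, non-compact parameter space, so that convergence of beliefs follows directly from Bayes' Rule. We use neither Berk's theorem nor any eigenvalue calculation. The same argument covers non-normal errors and all closed convex restrictions on the fundamentals.
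\end{abstract}

\end{titlepage}

\section{Introduction}

A person who will not revise one mistaken belief has to fit his other beliefs around it. \citet{hks19} determine exactly how he does so when his observations are linear in the unknown fundamentals and the errors are normal. Their Theorem 1, from which they derive their predictions about overconfidence and prejudice, says that his beliefs converge and gives the limit in closed form. Its least obvious part concerns an agent who must also learn the covariance matrix of the errors. He gets that matrix wrong, yet ends up with the view of the fundamentals that he would have reached had he known it.

The original proof has two layers. It appeals to \citet{berk} to reduce learning to the minimization of a Kullback-Leibler divergence. It then solves three minimization problems in turn: one over the fundamentals, by first- and second-order conditions; one over the covariance matrix, by trace identities and eigenvalues; and one over both, by a second eigenvalue calculation that draws on the first two solutions.

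In this paper, we show that both layers can be replaced by a few lines of algebra. We standardize the signals, and rotate them so that the agent's unavoidable error lies along the first axis. Because the first row of a lower triangular matrix has only one non-zero entry, a triangular factorization of the subjective covariance matrix then confines his mistake to a single coefficient of his expected loss. The tools required are the existence of matrix square roots and Cholesky factors, and the strong law of large numbers.

We state the theorem and explain the argument in Section \ref{sec:tools}. In Section \ref{sec:variants}, we note two assumptions that the argument allows us to relax. Section \ref{sec:lit} compares our proof with earlier ones and identifies the classical ideas we borrow, and Section \ref{sec:conclusion} concludes. The complete proof is in the Appendix.

\section{Theoretical Tools}
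\label{sec:tools}

The setting is that of \citet[Section 2]{hks19}. The true fundamentals are $f\in\RR^L$, and the signal in period $t=1,2,\dots$ is
\[
r_t = Mf+\epsilon_t \in \RR^D .
\]
The known matrix $M\in\RR^{D\times L}$ has rank $L$. The errors are independent draws from $N(0,\Sigma)$, where $\Sigma$ belongs to the set $\cS$ of symmetric positive definite $D\times D$ matrices.

We call a pair $\theta=(f',\Sigma')\in\RR^L\times\cS$ a \emph{theory}. Starting from a prior $\bP_0$ over theories, the agent forms the posterior
\[
\bP_t U=\frac{\int_U \ell_t\,d\bP_0}{\int \ell_t\,d\bP_0},
\qquad
\ell_t(\theta)=\prod_{s=1}^t
\frac{\exp\left(-\frac12 (r_s-Mf')^T(\Sigma')^{-1}(r_s-Mf')\right)}{\sqrt{(2\pi)^D\det\Sigma'}} .
\]
The only assumption on the prior concerns its support $\Theta$ in $\RR^L\times\cS$:
\begin{align}
\Theta&=\{f' : f'_i=\tilde f_i\}\times\{\tilde\Sigma\} &&\text{for given $\tilde f_i\in\RR$ and $\tilde\Sigma\in\cS$;} \tag{Case I}\\
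\Theta&=\{\tilde f\}\times\cS &&\text{for given $\tilde f\in\RR^L$;} \tag{Case II}\\
\Theta&=\{f' : f'_i=\tilde f_i\}\times\cS &&\text{for given $\tilde f_i\in\RR$.} \tag{Case III}
\end{align}
Beliefs \emph{concentrate on} $\tilde\theta$ if, almost surely, $\bP_tU\to1$ for every open set $U$ containing $\tilde\theta$. To treat the cases together, we define the positive definite matrix
\[
B=\begin{cases}
M^T\tilde\Sigma^{-1}M & \text{if the prior fixes the covariance matrix (Case I),}\\
M^T\Sigma^{-1}M & \text{if it does not (Cases II and III).}
\end{cases}
\]

\begin{theorem}[Long-Run Beliefs; Heidhues, K\H{o}szegi, and Strack]\label{thm:main}
In each of the three cases, beliefs concentrate on one theory $\tilde\theta=(\tilde f,\tilde\Sigma)$. The components of $\tilde\theta$ that the prior leaves open are as follows.
\begin{compactenum}[(a)]
\item In Cases I and III, for every $j$,
\begin{equation}\label{eq:mean}
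\tilde f_j-f_j=\frac{(B^{-1})_{ji}}{(B^{-1})_{ii}}\,(\tilde f_i-f_i).
\end{equation}
\item In Cases II and III,
\begin{equation}\label{eq:cov}
\tilde\Sigma=\Sigma+\big(M(\tilde f-f)\big)\big(M(\tilde f-f)\big)^T .
\end{equation}
\end{compactenum}
\end{theorem}

For the idea behind the proof, consider Case III with $\tilde f_i\neq f_i$. We choose coordinates in which the signal is in truth a vector of independent standard normals, the first being the standardized error of the generalized least-squares estimate of $f_i$. That estimate is unbiased under every theory, so all theories in $\Theta$ assign the first coordinate the same wrong mean, $b$. Now a normal theory amounts to a mean and a variance for the first coordinate, together with a regression of each later coordinate on the earlier ones. The best the agent can do about the first coordinate is to call his error noise, raising its variance from $1$ to $1+b^2$. Nothing stops him from getting all the regressions right. Translated back to the original coordinates, these two statements are Equations \eqref{eq:mean} and \eqref{eq:cov}. Formally, the whole argument is the single identity \eqref{eq:split} in the Appendix.

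It remains to see why beliefs go to the best theory. Averaging the loss of one theory at a time is not enough, since $\Theta$ includes theories with arbitrarily extreme means and nearly singular covariance matrices. But the data enter the loss of every theory through the same matrix of sample moments, and the quadratic term in which they appear has an expectation of at most twice the entire expected loss. Hence, once these moments are close to their true values, sampling error changes the loss of \emph{every} theory by only a small percentage. No bad theory can then keep up with the good ones.

The argument also explains why misjudging the covariance matrix does not feed back into beliefs about the fundamentals. An error in the first coordinate is transmitted to the others through the regression coefficients. The agent misjudges the variance of the regressor, but not those coefficients.

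\section{Model Variants}
\label{sec:variants}

Our proof uses little about either the true errors or the form of the agent's dogmatism. Suppose that he still updates with the normal likelihood $\ell_t$, but that the errors may be non-normal or serially dependent, and he is certain only that the fundamentals lie in some set $F$.

\begin{proposition}[Convex Restrictions and General Errors]\label{prop:convex}
Let $F\subseteq\RR^L$ be non-empty, closed, and convex, and let $\Theta=F\times\{\tilde\Sigma\}$ or $\Theta=F\times\cS$. Assume that $\frac1t\sum_{s\le t}\epsilon_s\to0$ and $\frac1t\sum_{s\le t}\epsilon_s\epsilon_s^T\to\Sigma\in\cS$ almost surely. Then beliefs concentrate on $(\tilde f,\tilde\Sigma)$, where $\tilde f$ is the unique minimizer of $(f'-f)^TB(f'-f)$ over $f'\in F$ and, if $\Theta=F\times\cS$, the matrix $\tilde\Sigma$ is given by Equation \eqref{eq:cov}.
\end{proposition}

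\noindent This covers an agent who is dogmatic about several fundamentals, one who is merely sure that his ability is at least some threshold, and one who is sure that he is at least as able as each of his colleagues. Each of them reaches the same conclusions about the fundamentals whether he knows $\Sigma$ or has to learn it.

\section{Related Literature}
\label{sec:lit}

Theorem \ref{thm:main} is due to \citet{hks19}, whose proof is the closest predecessor of ours.\footnote{The paper was later published as \citet{hks25}. Our numbering and our description of the proof refer to the 2019 text; we have not examined the appendix of the journal version.} We share their starting point, that long-run beliefs minimize expected log loss, and the scalar function $z-\log z$ plays a role in both arguments. They apply it to eigenvalues, whereas we apply it to the squared diagonal entries of a triangular matrix, which lets us carry the restriction on the fundamentals along at the same time.

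Their calculations can also be shortened by citation. One can take the best covariance matrix for given fundamentals from \citet[Lemma 3.2.2]{anderson03}, substitute it, simplify with the identity $\det(\Sigma+yy^T)=(1+y^T\Sigma^{-1}y)\det\Sigma$, and then minimize over the fundamentals. This route keeps the nested minimization, and it identifies the best theory without showing that beliefs converge to it. Our Step 2 solves the joint problem with essentially the work it takes to prove that lemma alone.

The individual devices we use are classical. Maximizing a normal likelihood through a triangular factorization is the method behind the lemma just cited; see also \citet{andersonolkin}. Splitting a normal likelihood into a marginal distribution and a regression is the idea of \citet{anderson57}. The finite-sample counterpart of Case III is maximum-likelihood estimation in the growth-curve model, solved by \citet{khatri} and reduced to a canonical form by \citet{gleserolkin}. And controlling all squared residuals through one matrix of sample moments is routine in least-squares theory. Our contribution is to combine these devices so that the same coordinates deliver both the limit and convergence to it.

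Finally, general results on posteriors under misspecification include \citet{berk}, \citet{bunkemilhaud}, and \citet{rsm}, and our last display is the usual comparison of the numerator and denominator in Bayes' Rule from that literature. These results require regularity conditions beyond the existence of a best theory. Berk's, for instance, include integrability of local suprema of the log likelihood and control of the likelihood outside compact sets, which the 2019 proof does not check. Inequality \eqref{eq:relative} below replaces both the general theorem and the verification of its conditions.

\section{Conclusion}
\label{sec:conclusion}

In suitable coordinates, the dogmatic agent's best theory is wrong about the mean of just one variable, and Theorem \ref{thm:main} reduces to one identity and one inequality. The argument does rely on the convergence of the signals' sample moments. If the agent's beliefs drive actions that affect what he observes, that convergence must itself be proved, and our method does not do so.

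\begin{thebibliography}{99}

\bibitem[Anderson(1957)]{anderson57}
Anderson, T. W. (1957). ``Maximum Likelihood Estimates for a Multivariate Normal Distribution When Some Observations Are Missing.'' \emph{Journal of the American Statistical Association} 52, 200--203.

\bibitem[Anderson(2003)]{anderson03}
Anderson, T. W. (2003). \emph{An Introduction to Multivariate Statistical Analysis}, 3rd edition. Wiley.

\bibitem[Anderson and Olkin(1985)]{andersonolkin}
Anderson, T. W., and I. Olkin (1985). ``Maximum-Likelihood Estimation of the Parameters of a Multivariate Normal Distribution.'' \emph{Linear Algebra and Its Applications} 70, 147--171.

\bibitem[Berk(1966)]{berk}
Berk, R. H. (1966). ``Limiting Behavior of Posterior Distributions When the Model Is Incorrect.'' \emph{Annals of Mathematical Statistics} 37, 51--58.

\bibitem[Bunke and Milhaud(1998)]{bunkemilhaud}
Bunke, O., and X. Milhaud (1998). ``Asymptotic Behavior of Bayes Estimates under Possibly Incorrect Models.'' \emph{Annals of Statistics} 26, 617--644.

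\bibitem[Gleser and Olkin(1970)]{gleserolkin}
Gleser, L. J., and I. Olkin (1970). ``Linear Models in Multivariate Analysis.'' In \emph{Essays in Probability and Statistics}, 267--292. University of North Carolina Press.

\bibitem[Heidhues et~al.(2019)]{hks19}
Heidhues, P., B. K\H{o}szegi, and P. Strack (2019). ``Overconfidence and Prejudice.'' arXiv:1909.08497.

\bibitem[Heidhues et~al.(2025)]{hks25}
Heidhues, P., B. K\H{o}szegi, and P. Strack (2025). ``Overconfidence and Prejudice.'' \emph{Review of Economic Studies}, doi:10.1093/restud/rdaf048.

\bibitem[Khatri(1966)]{khatri}
Khatri, C. G. (1966). ``A Note on a MANOVA Model Applied to Problems in Growth Curve.'' \emph{Annals of the Institute of Statistical Mathematics} 18, 75--86.

\bibitem[Ramamoorthi et~al.(2015)]{rsm}
Ramamoorthi, R. V., K. Sriram, and R. Martin (2015). ``On Posterior Concentration in Misspecified Models.'' \emph{Bayesian Analysis} 10, 759--789.

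\end{thebibliography}

\appendix

\section{Proofs}

We write $e_k$ for the $k$th unit vector, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the operator norm.

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Let $\tilde\theta=(\tilde f,\tilde\Sigma)\in\Theta$ be the theory described in the statement. Every $(f',\Sigma')\in\Theta$ satisfies
\begin{equation}\label{eq:orth}
(f'-\tilde f)^TB(\tilde f-f)=0 .
\end{equation}
Indeed, $f'=\tilde f$ in Case II. In the other cases $f'_i=\tilde f_i$, and $B(\tilde f-f)$ is a multiple of $e_i$ by \eqref{eq:mean}.

\medskip

\noindent\underline{Step 1: Coordinates.}
Let $R$ be $\Sigma^{-1/2}$ followed by an orthogonal map, chosen so that
\[
RM(\tilde f-f)=be_1 \quad\text{for some } b\ge0 .
\]
Then $R^TR=\Sigma^{-1}$ and $R\Sigma R^T=\Id$, so $x_t=R(r_t-Mf)$ has true mean $0$ and true covariance matrix $\Id$. According to the theory $\theta=(f',\Sigma')$, its mean and covariance matrix are instead
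\[
m=RM(f'-f) \qquad\text{and}\qquad R\Sigma'R^T=(A^TA)^{-1},
\]
where $A$, the inverse of the Cholesky factor of $R\Sigma'R^T$, is lower triangular with positive diagonal. As $M$ has rank $L$, $\theta$ and $(m,A)$ are continuous functions of each other. Up to a factor that does not depend on $\theta$, the likelihood $\ell_t$ equals $\exp(-tK_t/2)$, where the realized loss $K_t$ and its expectation $K$ are
\begin{equation}\label{eq:loss}
K_t(\theta)=\frac1t\sum_{s=1}^t|A(x_s-m)|^2-\sum_k\log A_{kk}^2,
\qquad
K(\theta)=|Am|^2+\sum_{j\le k}A_{kj}^2-\sum_k\log A_{kk}^2 .
\end{equation}

\medskip

\noindent\underline{Step 2: The best theory.}
Let $K^*=K(\tilde\theta)$. We claim that on $\Theta$,
\begin{equation}\label{eq:claim}
K\ge K^*, \quad\text{and}\quad K(\theta_n)\to K^* \text{ implies } \theta_n\to\tilde\theta .
\end{equation}

In Case I, $A$ is constant and $|Am|^2=(f'-f)^TB(f'-f)$. By \eqref{eq:orth},
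\begin{equation}\label{eq:pyth}
K(\theta)=K^*+(f'-\tilde f)^TB(f'-\tilde f),
\end{equation}
which gives \eqref{eq:claim} because $B$ is positive definite.

In Cases II and III, $B=(RM)^T(RM)$, so \eqref{eq:orth} reads $b(m_1-b)=0$. Put $u=Am-bA_{11}e_1$. Since $A$ is lower triangular, $u_1=A_{11}(m_1-b)$. Hence $bu_1=0$ and $|Am|^2=|u|^2+b^2A_{11}^2$. With $d_1=1+b^2$ and $d_k=1$ for $k>1$, we obtain
\begin{equation}\label{eq:split}
K(\theta)=|u|^2+\sum_{j<k}A_{kj}^2+\sum_k\big(d_kA_{kk}^2-\log A_{kk}^2\big).
\end{equation}
On $(0,\infty)$, the function $a\mapsto d_ka^2-\log a^2$ strictly decreases up to $a=d_k^{-1/2}$ and strictly increases afterwards. So all terms in \eqref{eq:split} are at their minima when
\[
u=0 \quad\text{and}\quad A=\diag\big(d_1^{-1/2},\dots,d_D^{-1/2}\big),
\]
and their sum can approach its minimum only if $(u,A)$ approaches this point. At this point, $m=A^{-1}(u+bA_{11}e_1)$ equals $be_1$, and $(A^TA)^{-1}$ equals $\Id+b^2e_1e_1^T$, which is $R\tilde\Sigma R^T$ by \eqref{eq:cov}. The point therefore represents $\tilde\theta$. As $\theta$ is continuous in $(u,A)$, this proves \eqref{eq:claim}.

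\medskip

\noindent\underline{Step 3: Convergence.}
Let $z_s=(x_s^T,1)^T$ and $G_t=\frac1t\sum_{s\le t}z_sz_s^T$. By the strong law of large numbers, $\delta_t=2\|G_t-\Id\|\to0$ almost surely. Fix a sequence of signals for which this holds.

Let $w_1^T,\dots,w_D^T$ be the rows of the $D\times(D+1)$ matrix $(A,\,-Am)$. By \eqref{eq:loss},
\[
K_t=\sum_k\big(w_k^TG_tw_k-\log A_{kk}^2\big),
\qquad
K=\sum_k\big(|w_k|^2-\log A_{kk}^2\big)\ge\frac12\sum_k|w_k|^2,
\]
where the inequality uses $\log A_{kk}^2\le A_{kk}^2/2\le|w_k|^2/2$. Consequently, for all theories at once,
\begin{equation}\label{eq:relative}
|K_t-K|\le\|G_t-\Id\|\sum_k|w_k|^2\le\delta_tK .
\end{equation}

Take an open set $U$ containing $\tilde\theta$. By \eqref{eq:claim}, there is an $\eta>0$ such that $K\ge K^*+2\eta$ on $\Theta\setminus U$. The set $V=\{\theta: K(\theta)<K^*+\eta\}$ is open and contains $\tilde\theta\in\Theta$, so $\bP_0V>0$. Once $\delta_t<1$, Inequality \eqref{eq:relative} gives $K_t\ge0$, so the integrals in Bayes' Rule are finite, and it gives
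\[
1-\bP_tU
\le\frac{\int_{\Theta\setminus U}e^{-tK_t/2}\,d\bP_0}{\int_Ve^{-tK_t/2}\,d\bP_0}
\le\frac{1}{\bP_0V}\exp\Big(-\frac t2\big[(1-\delta_t)(K^*+2\eta)-(1+\delta_t)(K^*+\eta)\big]\Big).
\]
The term in square brackets tends to $\eta>0$. Hence $\bP_tU\to1$. \qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop:convex}.}
The minimizer $\tilde f$ exists and is unique because $B$ is positive definite and $F$ is non-empty, closed, and convex. Differentiating the objective at $\tilde f$ along the segment toward $f'\in F$ yields \eqref{eq:orth} with ``$\ge$'' in place of ``$=$''. Define $R$, $b$, $x_t$, $m$, and $A$ as in Step 1, and define $K_t$ and $K$ by \eqref{eq:loss}. In Step 2, the right-hand side of \eqref{eq:pyth} gains the term $2(f'-\tilde f)^TB(\tilde f-f)$, and that of \eqref{eq:split} gains the term $2A_{11}^2b(m_1-b)$. In the respective case, the new term is non-negative on $\Theta$ and zero at $\tilde\theta$, so \eqref{eq:claim} still holds. Step 3 uses the distribution of the errors only to obtain $G_t\to\Id$, which now follows from the assumed limits. \qed

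\end{document}
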